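# Elastic systems with columnar disorder: Response to tilt at three-loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the breakdown of the transverse Meissner effect in elastic systems pinned by columnar disorder at zero temperature. Above the threshold field the tilt grows as $\vartheta\sim(h-h_c)^\phi$. The exponent $\phi$ depends on the roughness exponent $\zeta$ and on the exponent $\psi$ of the longitudinal elasticity, which was known to two loops. We obtain $\psi$ to three loops in closed form for random bond, random field and random periodic disorder, by expanding the ground-state energy at finite tilt. We also show that anisotropic scaling gives $\phi=(2-2\zeta-\psi)/(2-2\zeta+\psi)$. This relation changes the published two-loop values of $\phi$ in all three classes and extends them to third order.

## I. Introduction

Domain walls, charge density waves and vortex arrays can be described as elastic media pinned by frozen defects. When the defects are parallel columns, the medium locks to their direction [1]. A transverse field $h$ then produces no tilt below a threshold $h_c$, and above it

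$$\vartheta\sim(h-h_c)^{\phi}.\tag{1}$$

The exponent $\phi$ has been estimated from kink statistics [2] and computed at the free-fermion point of planar vortex arrays [3].

For collective pinning, a systematic expansion is provided by the functional renormalization group (FRG) [4]. Balents [5] showed at one loop that the cusp of the disorder correlator generates a nonanalytic elastic term, and hence the threshold. He left open whether this term can be treated consistently. The one-loop theory was developed further in Refs. [6] and applied to a related vortex geometry in Ref. [7]. Fedorenko [8] obtained the two-loop exponent $\psi$ of the longitudinal elasticity and deduced $\phi$ from it. To our knowledge this is the highest order reached for interfaces.

The static flow of the disorder has since been computed to three loops [9,10]. For periodic systems at depinning, the dynamic exponent has been identified with the dimension $d_f$ of loop-erased random walks [11]. That mapping uses a parabolic correlator and does not cover interfaces.

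Here we compute the three-loop renormalization of the longitudinal elasticity for a general cusped correlator. Let $D=4-\varepsilon$ be the number of internal dimensions transverse to the defects, and put $\mu=(\varepsilon-\zeta)/3$. We find

$$
\begin{aligned}
\psi={}&\mu+\mu\Big(\mu-\frac\zeta4\Big)+\mu\Big[\Big(\frac32-6\zeta(3)\Big)\mu^2\\
&+\Big(\frac{157}{80}-\frac{29\pi^2}{120}-\frac{3\zeta(3)}2\Big)\mu\zeta+\Big(\frac{\pi^2}{30}-\frac{47}{80}\Big)\zeta^2\Big]+O(\varepsilon^4),
\end{aligned}\tag{2}
$$

where $\zeta(3)$ is Apéry's constant, and

$$\phi=\frac{2-2\zeta-\psi}{2-2\zeta+\psi}.\tag{3}$$

The first two orders of Eq. (2) agree with Ref. [8], and the third is new. Equation (3) replaces the relation $\phi=[1+\psi/(1-\zeta)]^{-1}$ used there.

These are results of renormalized perturbation theory. They rest on the usual FRG premise that one may expand in a cusped correlator and apply scaling at its fixed point. We do not treat finite temperature or the power-law correlated disorder also studied in Ref. [8].

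Section II defines the model. Section III renormalizes it, and Sec. IV derives the response to tilt. The appendices contain the three-loop calculation.

## II. Model with columnar disorder

Let $\tau$ run along the columns and let $x\in\mathbb R^D$ be transverse to them. For a scalar displacement $u$ we take

$$\mathcal H=\int d^Dx\,d\tau\Big[\frac c2(\partial_\tau u)^2+\frac12(\nabla_xu)^2+\frac{m^2}2(u-\vartheta\tau)^2+V(x,u)\Big].\tag{4}$$

The potential is Gaussian, with $\overline{V(x,u)V(x',u')}=R(u-u')\delta^D(x-x')$. The mass imposes the tilt and serves as the infrared cutoff. For higher-dimensional defects, the ground state is constant along the additional parallel directions, so Eq. (4) covers that case too. Our $\varepsilon$ is the $\tilde\varepsilon$ of Ref. [8].

The correlator $R$ is short ranged for random bond (RB) disorder, linear at large $u$ for random field (RF) disorder, and periodic for random periodic (RP) disorder. We expand the force correlator $\Delta=-R''$ about its cusp and define three couplings:

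$$\Delta(u)=\sum_{n\ge0}\frac{\Delta_n|u|^n}{n!},\qquad g_1=\Delta_2,\quad g_2=\Delta_1\Delta_3,\quad g_3=\Delta_1^2\Delta_4.\tag{5}$$

At the fixed points $g_n=O(\varepsilon^n)$.

Let $f(\vartheta)$ be the mean ground-state energy density, so that $h=\partial f/\partial\vartheta$. At fixed $m$,

$$f(\vartheta)=f(0)+h_c(m)|\vartheta|+\tfrac12c_m\vartheta^2+\dots\tag{6}$$

We define $\psi$ by $c_m\propto m^\psi$.

We work at $\vartheta>0$. This fixes the sign of every argument of $\Delta$, as a small velocity does at depinning [12]. In the expansion about such a state, the nonanalytic term $|\partial_\tau u|$ is a total derivative and does not feed back into the flow.

## III. Renormalization of the model

### A. Perturbation theory and diagrammatics

The ground-state energy is a sum over trees. Each tree vertex carries a derivative of $V$, and each line carries minus the propagator.

Averaging joins the tree vertices in pairs. Each pair is a disorder vertex with two halves, located at the same $x$ and at points $\tau,\tau'$. With $n$ legs in total, $n'$ of them at $\tau'$, its value is $(-1)^{n'}R^{(n)}(\vartheta(\tau-\tau'))$. Graphs with a bridge vanish, since the mean pinning force is zero.

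We set $c=1$ and write

$$\frac1{k^2+\omega^2+m^2}=\int_0^\infty d\ell\,e^{-\ell(k^2+m^2)}e^{-\ell\omega^2}.\tag{7}$$

Thus each line has a length $\ell$ and an independent Gaussian displacement along $\tau$, of variance $2\ell$. Brackets $\langle\cdots\rangle$ denote the average over displacements followed by integration over lengths and momenta. A two-leg disorder vertex merges two lines into one and supplies a factor of its length.

The graph is identified by the names of its lines:

- Closed loops have displacements $t,t_i$ and lengths $\ell,\ell_i$.
- Three or four lines joining two vertices have displacements $s_i$ and lengths $\lambda_i$. We put $a=s_1-s_2$ and $b=s_1-s_3$.
- The five-line graph has lines $p,q$ from $O$ to $A$, lines $p',q'$ from $O$ to $A'$, and a line $w$ from $A'$ to $A$. We put $P=p'+w$ and $Q=q'+w$.

Below, $\Delta^{(n)}(a)$ stands for $\Delta^{(n)}(\vartheta a)$, and $\delta_tF(a)=F(a+t)-F(a)$. The one- and two-loop energies are

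$$f^{(1)}=-\tfrac12\langle\Delta(t)\rangle,\qquad f^{(2)}=\tfrac12\langle\ell_1\Delta''(t)\delta_t\Delta(t_1)\rangle+\tfrac12\langle\Delta'(a)\Delta'(b)\rangle.\tag{8}$$

At three loops there are eight bridgeless graphs with three vertices and five lines, with at most one self-loop per vertex. They give

$$
\begin{aligned}
E_1&=-\tfrac14\langle\ell_1^2\Delta''(t_2)\Delta''(t_3)\,\delta_{t_2}\delta_{t_3}\Delta(t_1)\rangle,\\
E_2&=-\tfrac12\langle\ell_1\ell_2\Delta''(t_3)\,\delta_{t_3}F(t_2)\rangle,\quad F(t)=\Delta''(t)\delta_t\Delta(t_1),\\
E_3&=-\tfrac14\langle\ell_1\ell_2\Delta''''(t)\,\delta_t\Delta(t_1)\,\delta_t\Delta(t_2)\rangle,\\
E_4&=-\tfrac12\textstyle\sum_i\langle\lambda_i\Delta''(t)\,\delta_t^{(i)}[\Delta'(a)\Delta'(b)]\rangle,\\
E_5&=-\langle\lambda_3\Delta'''(t)\,\delta_t\Delta'(a)\,\delta_t\Delta(b)\rangle,\\
E_6&=-\langle\ell\,\Delta'''(a)\Delta'(b)\,\delta_a\Delta(t)\rangle,\\
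E_7&=-\tfrac12\langle\lambda_4\Delta''(a)\Delta''(b)\,\delta_a\delta_b\Delta(s_4-s_1)\rangle,\\
E_8&=-\tfrac12\langle\Delta''(P-q)[\Delta'(p-P)-\Delta'(p-q)][\Delta'(Q-P)-\Delta'(Q-q)]\rangle\\
&\quad+\langle\Delta''(p-q)\Delta'(P-p)\,\delta_{p-q}\Delta'(q'-p')\rangle.
\end{aligned}\tag{9}
$$

Here $\delta_t^{(i)}$ shifts $s_i$.

The terms arise as follows. A vertex with a self-loop acts as the interaction $-\frac12\langle\Delta(u_{\tau+t}-u_\tau)\rangle$. Its quadratic part inserts $-\Delta''(t)\delta_t$ on a line, which gives $E_1$, $E_2$ and $E_4$. Its quartic and cubic parts give $E_3$ and $E_5$.

The terms $E_6$ and $E_7$ come from fluctuations of the two arguments in the last term of Eq. (8). Their variance is $-2\ell\,\delta_a\Delta(t)$, and their covariance is $-\lambda_4\delta_a\delta_b\Delta(s_4-s_1)$.

The graph $E_8$ has symmetry factor 8. At each of $A$ and $A'$, one leg sits alone on its half. If both of these legs lead to $O$ (four ways), we get the first term. If exactly one is $w$ (four ways, each with two equal terms), we get the second. If both are $w$, the tree is disconnected.

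Derivatives of the cusp produce delta functions. In Eqs. (8) and (9) these multiply differences that vanish to sufficient order, so they drop out.

### B. Correction to disorder and $\beta$ functions

At zero tilt the ground state is independent of $\tau$. The disorder therefore renormalizes as point disorder does in $D$ dimensions [5].

We use the three-loop result of Ref. [9]. With $\partial_l=-m\partial_m$ and $\bar\Delta=\Delta-\Delta(0)$, it reads

$$
\begin{aligned}
\partial_l\Delta={}&(\varepsilon-2\zeta)\Delta+\zeta u\Delta'-\partial_u^2\Big[\tfrac12\bar\Delta^2-(\tfrac12+\varepsilon C_1)\bar\Delta(\Delta'^2-\Delta_1^2)\\
&+C_2(\Delta'^2-\Delta_1^2)^2+C_3\bar\Delta^2\Delta''^2+C_4\bar\Delta(\Delta'^2\Delta''-\Delta_1^2\Delta_2)\Big],
\end{aligned}\tag{10}
$$

where $C_2=\frac34\zeta(3)-\frac18+\frac12C_1$, $C_3=\frac14-C_1$ and $C_4=\frac74+C_1$.

The constant $C_1=-0.335977$ is twice the finite part of the massive integral $I_A$ defined below. Setting $C_1=0$ gives minimal subtraction, which we adopt. One can verify that the substitution $g_1\to g_1+C_1(6g_1^3+22g_1g_2+4g_3)$ removes $C_1$ from the fixed-point conditions.

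Expanding Eq. (10) at $u=0^+$ gives, to the orders we need,

$$
\begin{aligned}
\partial_l\ln|\Delta_1|={}&\varepsilon-\zeta-3g_1+6g_1^2+3g_2-\big(18\zeta(3)+\tfrac{39}2\big)g_1^3\\
&-\big(18\zeta(3)+\tfrac{147}4\big)g_1g_2-\tfrac{21}4g_3,\\
\partial_lg_1={}&\varepsilon g_1-3g_1^2-4g_2+6g_1^3+22g_1g_2+4g_3,\\
\partial_lg_2={}&2\varepsilon g_2-13g_1g_2-5g_3,\qquad\partial_lg_3=3\varepsilon g_3.
\end{aligned}\tag{11}
$$

### C. Correction to elasticity

For three points on a line, let $\alpha,\beta$ be the two gaps. Write $\rho=\alpha+\beta$ for the range and $\Pi=\alpha\beta$ for the product.

The one- and two-loop integrals, in minimal form and at $m=1$, are

$$I_1=\langle\ell\rangle=\frac1\varepsilon,\qquad I_A=\langle\lambda_1\rangle=\frac1{2\varepsilon^2}+\frac1{4\varepsilon},\qquad K=\tfrac13\langle\Pi(s_1,s_2,s_3)\rangle=\frac1{2\varepsilon}.\tag{12}$$

Their finite parts only redefine the disorder and $c$.

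The $\vartheta^2$ terms of Eqs. (8) and (9) give, in bare couplings,

$$\frac{c_m}c=1-g_1I_1+(g_1^2+g_2)(I_1^2+2I_A)+g_2K+2(g_1^3S_1+g_1g_2S_2+g_3S_3).\tag{13}$$

The three-loop coefficients are derived in the appendices:

$$
\begin{aligned}
S_1&=-\frac7{3\varepsilon^3}-\frac7{4\varepsilon^2}-\frac2{3\varepsilon},\\
S_2&=-\frac{22}{3\varepsilon^3}-\frac8{\varepsilon^2}+\frac{\pi^2-35}{12\varepsilon},\\
S_3&=-\frac5{3\varepsilon^3}-\frac2{\varepsilon^2}+\frac{15-2\pi^2}{36\varepsilon}.
\end{aligned}\tag{14}
$$

The renormalized couplings follow by integrating Eq. (11). In terms of the bare ones,

$$
\begin{aligned}
g_1^R&=g_1-\frac{3g_1^2+4g_2}\varepsilon+\frac{9g_1^3+38g_1g_2+10g_3}{\varepsilon^2}+\frac{3g_1^3+11g_1g_2+2g_3}\varepsilon,\\
g_2^R&=g_2-\frac{13g_1g_2+5g_3}\varepsilon.
\end{aligned}\tag{15}
$$

Each $n$-loop term scales as $m^{-n\varepsilon}$. We differentiate the logarithm of Eq. (13) and eliminate the bare couplings using Eq. (15). All poles cancel. Dropping the superscript $R$, we obtain

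$$\partial_l\ln c_m=-g_1+g_1^2+2g_2-4g_1^3+\frac{\pi^2-35}2g_1g_2+\Big(\frac52-\frac{\pi^2}3\Big)g_3.\tag{16}$$

The first three terms reproduce Ref. [8].

The cancellation imposes six conditions, one for each triple and double pole in Eq. (14). We computed these poles independently of Eq. (10), so the conditions test the calculation. In particular, they test the anomalous term $\bar\Delta\Delta_1^2$ that distinguishes statics from depinning.

### D. Elasticity exponent to three-loop order

Put $\mu_2=\zeta\mu/4$ and $\mu_3=(2\zeta-7\mu)\mu_2/5$. Solving the first three fixed-point conditions of Eq. (11) through $O(\varepsilon^3)$ gives

$$
\begin{aligned}
g_1^*&=\mu+2\mu^2+\mu_2+\big(\tfrac32-6\zeta(3)\big)\mu^3-\big(\tfrac32+6\zeta(3)\big)\mu\mu_2+\tfrac14\zeta\mu_2-\tfrac34\mu_3,\\
g_2^*&=\mu_2+\tfrac14(27\mu+\zeta)\mu_2+\mu_3,\qquad g_3^*=\mu_3.
\end{aligned}\tag{17}
$$

Inserting these into $\psi=-\partial_l\ln c_m$ yields Eq. (2). The universality class enters only through $\zeta$.

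For RP disorder $\zeta=0$, and

$$\psi=\frac\varepsilon3+\frac{\varepsilon^2}9+\Big(\frac1{18}-\frac{2\zeta(3)}9\Big)\varepsilon^3.\tag{18}$$

This coincides with the series for $2-d_f$ in Ref. [11]. The agreement is expected because only $g_1$ survives, and it checks the simple pole of $S_1$.

For RF disorder $\zeta=\varepsilon/3$, and

$$\psi=\frac{2\varepsilon}9+\frac{5\varepsilon^2}{162}+\Big(\frac{37}{1080}-\frac{23\pi^2}{7290}-\frac{22\zeta(3)}{243}\Big)\varepsilon^3.\tag{19}$$

For RB disorder we use $\zeta=0.208298\varepsilon+0.006857\varepsilon^2-0.01075\varepsilon^3$ from Ref. [10].

## IV. Response to tilt

Rescaling $\tau$ in Eq. (4) shows that $c$ and $\vartheta$ enter $f$ only through $\vartheta\sqrt c$.

At the fixed point, displacements scale as $m^{-\zeta}$. The transverse elasticity is not renormalized, so the singular energy density scales as $m^{2-2\zeta}$. Hence

$$f(\vartheta)-f(0)-h_c\vartheta=m^{2-2\zeta}\,\Phi\big(\vartheta\sqrt{c_m}\,m^{\zeta-1}\big),\tag{20}$$

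where $h_c=h_c(0)$. The quadratic term of $\Phi$ reproduces Eq. (6).

Since $c_m\propto m^\psi$, the argument of $\Phi$ is of order one at the transverse scale $\xi_\perp=1/m$ given by

$$\xi_\perp\sim\vartheta^{-1/(1-\zeta-\psi/2)}.\tag{21}$$

A finite limit as $m\to0$ requires the right side of Eq. (20) to behave as $\xi_\perp^{2\zeta-2}$. Differentiating with respect to $\vartheta$ gives

$$h-h_c\sim\vartheta^{(1-\zeta+\psi/2)/(1-\zeta-\psi/2)},\tag{22}$$

which is Eq. (3).

Reference [8] instead stops the flow at $\xi\sim\vartheta^{-1/(1-\zeta)}$, which treats longitudinal and transverse lengths alike. However, a region of width $\xi_\perp$ has length $\xi_\parallel\sim\sqrt{c_m}\,\xi_\perp\sim\xi_\perp^{1-\psi/2}$. The tilt matters when $\vartheta\xi_\parallel\sim\xi_\perp^\zeta$.

An anisotropy exponent already appears in the rescalings of Refs. [5,7]. With it, Eq. (3) is the counterpart of the depinning relation $\beta=\nu(z-\zeta)$.

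The two relations for $\phi$ agree at first order only. The $\varepsilon^2$ coefficients in Ref. [8] are $0$, $-1/18$ and $-0.0389$ for RP, RF and RB disorder. They should be replaced by those in Table I.

**Table I.** Critical exponents to three-loop order.

| | $\psi$ | $\phi$ |
|---|---|---|
| RP | $\frac13\varepsilon+\frac19\varepsilon^2-0.2116\varepsilon^3$ | $1-\frac13\varepsilon-\frac1{18}\varepsilon^2+0.2393\varepsilon^3$ |
| RF | $\frac29\varepsilon+\frac5{162}\varepsilon^2-0.1057\varepsilon^3$ | $1-\frac29\varepsilon-\frac{13}{162}\varepsilon^2+0.0913\varepsilon^3$ |
| RB | $0.2639\varepsilon+0.0536\varepsilon^2-0.1382\varepsilon^3$ | $1-0.2639\varepsilon-0.0738\varepsilon^2+0.1378\varepsilon^3$ |

The third order allows a [2/1] Padé approximant for $\psi$, and the RP series provides a benchmark for it. The approximant gives $0.372$ at $D=3$ and $0.759$ at $D=2$, compared with $2-d_f=0.376$ and $0.75$ [11]. The two-loop truncation gives $0.44$ and $1.11$.

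For interfaces we combine this approximant with Eq. (3), using the [2/1] approximant of Ref. [10] for the RB roughness. At $D=3$ we obtain $\phi\approx0.71$ (RF) and $0.70$ (RB). At $D=2$ we obtain $\phi\approx0.2$ (RF) and $0.3$ (RB).

These estimates have no controlled error. Those at $D=2$ are sensitive to the small difference $2-2\zeta-\psi$. At $D=1$ the extrapolated difference is negative, so the expansion gives no usable value for interfaces there.

## V. Summary

We have derived the three-loop flow of the longitudinal elasticity in the presence of columnar disorder, Eq. (16). It gives $\psi$ to third order as one explicit function of $\varepsilon$ and $\zeta$, valid for RB, RF and RP disorder.

The pole cancellations show that the quadratic term in the tilt energy is multiplicatively renormalizable to this order, despite the nonanalytic threshold term. Anisotropic scaling then corrects the two-loop exponent $\phi$ and determines its three-loop coefficient.

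## Appendix A: Reduction of the three-loop diagrams

Brackets are omitted in intermediate expressions. We write $[t>a]$ for the indicator of $|t|>|a|$, and $\operatorname{s}$ for the sign function.

If $a$ is independent of $t$, symmetrization in $t$ and Gaussian integration by parts give

$$\delta_t|a|\to(|t|-|a|)_+,\qquad|t|(|t|-|a|)_+\to2\ell\,[t>a].\tag{A1}$$

The first rule applies when the remaining factors are even in $t$.

Averaging over the permutations of three points gives

$$\operatorname{s}(a)\operatorname{s}(b)\to\tfrac13,\qquad b\operatorname{s}(a)\to\tfrac13\rho,\qquad b|b|\operatorname{s}(a)\to\tfrac13\rho^2.\tag{A2}$$

We also use $\rho=\frac12\sum_{i<j}|s_i-s_j|$ and $\rho^2=\frac12\sum_{i<j}(s_i-s_j)^2+\Pi$.

As an example, the $g_2$ terms of Eq. (8) become $\ell\ell_1[t>t_1]=I_1^2/2$ and $\rho^2/6=I_A+K/2$, as stated in Eq. (13).

We set $X=p-p'$ and $Y=q-q'$. Table II defines the remaining integrals.

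### 1. Terms in $g_1^3$

Here $\Delta=u^2/2$. The nonzero terms are $E_2=-I_1^3/2$, $E_4=-I_1I_A$, $E_7=-I_b$ and $E_8=-I_w-4I_p$. Thus

$$S_1=-\tfrac12I_1^3-I_1I_A-I_b-I_w-4I_p.\tag{A3}$$

### 2. Terms in $g_1g_2$

Equation (A1) gives

$$
\begin{aligned}
E_1&=\ell_1^2\ell_2\big([t_2>t_1]-[t_2>t_1+t_3]\big),\\
E_2&=\ell_1\ell_2\big\{\ell_2[t_2>t_1]-(\ell_2+\ell_3)[t_2+t_3>t_1]-\ell_3[t_3>t_1+t_2]\big\}.
\end{aligned}
$$

After relabeling the three loops, the indicators pair into complements. Hence $E_1+E_2=-I_1^3$.

Next, Eqs. (A1) and (A2) give

$$
\begin{aligned}
E_4&=-\ell(\lambda_1+\lambda_2)[t>a]-I_1I_A-\tfrac12K_1,\\
E_5&=-\ell(\lambda_1+\lambda_2+\lambda_3)[t>a],\\
E_6&=-\tfrac16\ell\rho^2-\ell(\lambda_1+\lambda_2)[a>t],\\
E_7&=-2\lambda_4(\lambda_1+\lambda_2)[s_1-s_2>s_3-s_4]=-2I_b.
\end{aligned}
$$

In $E_5$ and $E_6$ we replaced a linear factor $b$ by $a/2$. This follows from the symmetries $s_3\to-s_3$ and $(s_1,s_2)\to(-s_2,-s_1)$. In $E_7$ we symmetrized over the four lines.

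In $E_8$, suppose first that $O$ carries $\Delta_2$. The terms depending on $q'-p'$ then cancel against each other or their mirror images. By Eq. (A2), the rest is $-\frac12\rho^2(X,Y,w)$.

If $O$ carries $\Delta_3$, the first term of $E_8$ combines with the part of the second that has $\Delta_2$ at $A'$. Their sum is $-\rho^2(p,q,P)$.

The remaining part is

$$-\tfrac12|p-q|\big(|p-q|-|p'-q'|\big)_+=-2I_p+N_1.$$

Adding all terms,

$$
\begin{aligned}
S_2={}&-I_1^3-7I_1I_A-\tfrac12I_1K-2I_b-3I_w-12I_p\\
&+M_1+M_2+N_1-\tfrac12(K_1+2K_2+K_3+K_4).
\end{aligned}\tag{A4}
$$

### 3. Terms in $g_3$

We have $E_3=-M_3/4$ and $E_6=-M_4$. The term $E_4$ vanishes by Eq. (A2).

The identity $t\,\delta_t\operatorname{s}(a)=|t|[1-\operatorname{s}(a)\operatorname{s}(a+t)]$ gives $E_5=-2I_1I_A+M_1+N_3$.

The last diagram is

$$
\begin{aligned}
E_8={}&-\tfrac14(P-q)^2[\operatorname{s}(p-P)-\operatorname{s}(p-q)][\operatorname{s}(Q-P)-\operatorname{s}(Q-q)]\\
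&+\tfrac12(p-q)^2\operatorname{s}(P-p)[\operatorname{s}(X-Y)-\operatorname{s}(q'-p')].
\end{aligned}
$$

The product $\operatorname{s}(p-q)\operatorname{s}(q'-p')$ contributes $-N_2/8$. The terms with $\operatorname{s}(p-P)\operatorname{s}(q'-p')$ and their mirror image contribute $K_5/2-I_p$.

In the two remaining terms, write

$$P-q=w-\tfrac12(X+Y)+Z,\qquad p-q=\tfrac12(X-Y)+Z,$$

with $Z=(p+p'-q-q')/2$. The map $(p,q,p',q')\to-(p',q',p,q)$ fixes $X,Y$ and reverses $Z$, so terms linear in $Z$ vanish. Symmetrizing in $X,Y$ then leaves $-\frac14(P-q)^2-\frac12K_3$. Therefore

$$S_3=-2I_1I_A-\tfrac12I_w-2I_p+M_1-\tfrac14M_3-M_4-\tfrac18N_2+N_3+\tfrac12(K_5-K_3).\tag{A5}$$

Equations (A3)–(A5) and Table II give Eq. (14).

**Table II.** Coefficients of the poles, with lower-loop integrals taken as in Eq. (12).

| | Integrand | $\varepsilon^{-3}$ | $\varepsilon^{-2}$ | $\varepsilon^{-1}$ |
|---|---|---|---|---|
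| $I_b$ | $\lambda_1\lambda_4$ | $1/3$ | $1/6$ | $1/12$ |
| $I_w$ | $\ell_w$ | $1/3$ | $1/3$ | $-1/12$ |
| $I_p$ | $\ell_p$ | $1/6$ | $1/4$ | $1/6$ |
| $M_1$ | $\ell(\lambda_1+\lambda_2)[a>t]$ | $2/3$ | $1/3$ | $-1/12-\pi^2/36$ |
| $M_2$ | $\ell\lambda_3[a>t]$ | $1/6$ | $1/6$ | $1/8+\pi^2/72$ |
| $M_3$ | $\ell_1\ell_2(\lvert t\rvert-\lvert t_1\rvert)_+(\lvert t\rvert-\lvert t_2\rvert)_+$ | $2/3$ | $0$ | $-2/3$ |
| $M_4$ | $\ell\,a\operatorname{s}(b)(\lvert a\rvert-\lvert t\rvert)_+$ | $2/3$ | $2/3$ | $-1/2+\pi^2/18$ |
| $N_1$ | $(\ell_p+\ell_q)[p'-q'>p-q]$ | $0$ | $0$ | $\pi^2/9$ |
| $N_2$ | $\lvert p-q\rvert\,\lvert p'-q'\rvert$ | $0$ | $0$ | $\pi^2/3$ |
| $N_3$ | $\lambda_3\lvert t\rvert\operatorname{s}(a)\operatorname{s}(a+t)\,\delta_t\lvert b\rvert$ | $0$ | $0$ | $1/3+\pi^2/18$ |
| $K_1$ | $\lambda_3\delta_t^{(3)}\Pi(s_1,s_2,s_3)$ | $0$ | $1/3$ | $3/4-\pi^2/36$ |
| $K_2$ | $\Pi(p,q,P)$ | $0$ | $1$ | $3/4+\pi^2/36$ |
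| $K_3$ | $\Pi(X,Y,w)$, $w$ between $X$ and $Y$ | $0$ | $2/3$ | $1/6$ |
| $K_4$ | $\Pi(X,Y,w)$, $w$ not between | $0$ | $4/3$ | $-1/3$ |
| $K_5$ | $(p^2-P^2)\operatorname{s}(p-P)\operatorname{s}(q'-p')+p'^2$ | $0$ | $-1/3$ | $-1/4+\pi^2/36$ |

## Appendix B: Loop integrals

The integrals $I_b$, $I_w$ and $I_p$ are standard $\phi^4$ vertex integrals [13]. For the others we use the operation $R'$, which subtracts subdivergences [13].

The poles of a subtracted integral depend neither on the infrared cutoff nor on a normalization $1+O(\varepsilon)$ per loop. We may therefore set $m=0$ and restrict one variable to be less than 1.

### 1. Massless densities

With $r^2=x^2+t^2$, we normalize a line as $G=r^{\varepsilon-3}$. A line weighted by its length is then $G_2=r^{\varepsilon-1}/[2(1-\varepsilon)]$. Vertices are integrated with the measure $x^{3-\varepsilon}dx/[n(2-\varepsilon)]$, where

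$$n=\int(1+t^2)^{(\varepsilon-3)/2}dt=2+2(1-\ln2)\varepsilon+\dots$$

A bubble confined to $|t|<\delta$ contributes $1/\varepsilon+1+\ln\delta$. One confined to $x<\delta$ contributes $1/\varepsilon+\frac32-\ln2+\ln\delta$.

Let $J(k)$ be the $D$-dimensional bubble with masses $\omega_1,\omega_2$. Let $T_i$ be the corresponding tadpoles, and put $\omega_+=\omega_1+\omega_2$. Then

$$(k^2+\omega_+^2)(\partial_{\omega_1}+\partial_{\omega_2})J=2(1-\varepsilon)\omega_+J+(2-\varepsilon)\Big(\frac{T_1}{\omega_1}+\frac{T_2}{\omega_2}\Big).\tag{B1}$$

To prove this, write $J\propto\int_0^1\mathcal M^{-\varepsilon/2}d\xi$, with

$$\mathcal M=\xi(1-\xi)(k^2+\omega_+^2)+y^2,\qquad y=\xi\omega_1-(1-\xi)\omega_2.$$

The terms containing $J$ combine into the integral of $-2\partial_\xi(y\mathcal M^{-\varepsilon/2})$. Its boundary values are the tadpole terms.

Dividing Eq. (B1) by $k^2+\omega_+^2$ and integrating over $k$ gives the known factorization of the two-loop integral with collinear masses [14]. Its Fourier transform is the density of gaps, for each ordering of $s_1,s_2,s_3$:

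$$W(\alpha,\beta)=\frac{(\alpha\beta)^{\varepsilon-2}-(\alpha\rho)^{\varepsilon-2}-(\beta\rho)^{\varepsilon-2}}{2(1-\varepsilon)(2-\varepsilon)}.\tag{B2}$$

At $\varepsilon=0$ we also need the three-line star in five dimensions. In terms of the distances $r_1,r_2,r_{12}$ between its endpoints,

$$\Psi=\frac1{r_{12}r_1r_2(r_{12}+r_1+r_2)},\qquad\Psi_2=\frac1{2r_{12}(r_{12}+r_1+r_2)}.\tag{B3}$$

Here $\Psi_2$ has its third line weighted by its length. Both formulas are checked by differentiation in the third endpoint: $-\nabla^2\Psi=(r_1r_2)^{-3}$ and $-\nabla^2\Psi_2=\Psi$.

At $\varepsilon=0$ and $x=1$, a displacement has probability density $\frac12(1+s^2)^{-3/2}$. We denote this average by $\mathbb E$ and put $L=\ln(1+s^2)$. The mean of $\Pi$ with one point fixed at $s$ is

$$\bar\Pi(s)=\tfrac32-\ln2+s\arctan s-\tfrac12L.$$

Elementary integration gives

$$\mathbb EL=2-2\ln2,\qquad\mathbb E\bar\Pi=\tfrac32,\qquad\mathbb E(\bar\Pi L)=3-3\ln2+\frac{\pi^2}6.\tag{B4}$$

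With a cutoff $\Lambda<1$, we write $K=(1+k_\Lambda\varepsilon)/(2\varepsilon)+O(\varepsilon)$. Equations (B2) and (B4) give

$$k_\rho=\frac12-\frac{\pi^2}6,\qquad k_\beta=\frac52-\frac{\pi^2}6,\qquad k_x=\frac52-2\ln2+\frac{\pi^2}6.\tag{B5}$$

### 2. The integrals $M_i$

For $M_1$ and $M_2$ we use Schwinger parameters, with measure $\frac12\ell^{\bar\varepsilon-2}d\ell$ for a single loop and $\bar\varepsilon=\varepsilon/2$.

Put $\lambda=\lambda_1+\lambda_2$. The loop $t$ gives $\lambda^{\bar\varepsilon}/(\varepsilon\cos\pi\bar\varepsilon)$. The remaining integrals are beta functions:

$$
\begin{aligned}
F_1(\eta)&=\langle\lambda^{1+\eta}\rangle_{\lambda<1}=\frac{B(\bar\varepsilon,\bar\varepsilon)}{4(1-\bar\varepsilon)(\varepsilon+\eta)},\\
F_2(\eta)&=\langle\lambda_3\lambda^\eta\rangle_{\lambda_3<1}=\frac{B(1-\bar\varepsilon-\eta,1-\bar\varepsilon-\eta)\,B(\bar\varepsilon+\eta,2-\varepsilon-\eta)}{4(\varepsilon+\eta)}.
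\end{aligned}
$$

In $M_1$ we subtract the loop, the two bubbles containing line 3, and their products with the loop. In $M_2$ we subtract the loop and the subgraph made of the loop and lines 1, 2. Thus

$$
\begin{aligned}
R'M_1&=\frac1\varepsilon\Big[\frac{F_1(\bar\varepsilon)}{\cos\pi\bar\varepsilon}-F_1(0)\Big]-\frac1{\varepsilon^3\cos\pi\bar\varepsilon}+\frac2{\varepsilon^3},\\
R'M_2&=\frac1\varepsilon\Big[\frac{F_2(\bar\varepsilon)}{\cos\pi\bar\varepsilon}-F_2(0)\Big]+\frac1{2\varepsilon^3}.
\end{aligned}
$$

For $M_3$ and $M_4$ we use

$$\int dt\,G_2(0,t)(|a|-|t|)_+=\frac{|a|^{1+\varepsilon}}{\varepsilon(1-\varepsilon^2)},$$

with cutoffs on $|t|$ and $|a|$, respectively. In $M_4$, the regions with $s_3$ outside the interval between $s_1$ and $s_2$ cancel. What remains is

$$\nu=\int_0^1W(\alpha,1-\alpha)\,d\alpha=\frac1\varepsilon+1+\Big(\frac12-\frac{\pi^2}6\Big)\varepsilon+\dots$$

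Hence

$$
\begin{aligned}
R'M_3&=\frac2{3\varepsilon^3(1-\varepsilon^2)^2}-\frac2{\varepsilon^3(1-\varepsilon^2)}+\frac2{\varepsilon^3},\\
R'M_4&=\frac{2\nu}{3\varepsilon^2(1-\varepsilon^2)}-\frac\nu{\varepsilon^2}-\frac1{\varepsilon^3(1-\varepsilon^2)}+\frac2{\varepsilon^3}.
\end{aligned}
$$

Restoring the subtracted terms with Eq. (12) adds $1/(2\varepsilon^2)$, $1/(4\varepsilon^2)$, $0$ and $1/\varepsilon^2$ to $M_1,\dots,M_4$, respectively.

### 3. The integrals $N_i$

These have no subdivergences. In $N_1$ and $N_2$, let $z=(\ell_p+\ell_q)/(\ell_{p'}+\ell_{q'})$. Integrating out $\ell_w$ gives

$$N_{1,2}=\frac1{12\varepsilon}\int_0^\infty dz\int_0^1\!\!\int_0^1\frac{\chi_{1,2}(z)\,d\xi\,d\xi'}{z\xi(1-\xi)+\xi'(1-\xi')},$$

with $\chi_1=(2/\pi)\arctan z^{-1/2}$ and $\chi_2=4/(\pi\sqrt z)$.

For $N_2$ the integral factorizes and equals $4\pi^2$. For $N_1$, a Mellin–Barnes representation of the denominator turns it into

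$$\int_{0<\operatorname{Re}\sigma<1/2}\frac{d\sigma}{2\pi i}\frac{2\pi^2}{\sigma(1-2\sigma)\sin^2\pi\sigma}=2\pi^2-\frac{2\pi^2}3.$$

The first term comes from the pole at $\sigma=1/2$, and the second from the positive integers.

In $N_3$, take $a=1$ and symmetrize in $t$. The $t$ integral equals

$$
\begin{cases}
-2\ln|b|-2,&b<0,\\
-2\ln b-2+4b,&0<b<1,\\
2\ln b+2,&b>1.
\end{cases}
$$

The density from Eq. (B3) is $1/(4\rho)$. We pair $b=-y$ with $b=1+y$, which symmetrizes lines 1 and 2, and obtain

$$N_3=\frac1{6\varepsilon}\Big[2+2\int_0^\infty\frac{\ln(1+1/y)}{1+y}\,dy\Big]=\frac1\varepsilon\Big(\frac13+\frac{\pi^2}{18}\Big).$$

### 4. The integrals $K_i$

These have only one-loop subdivergences, which cannot occur simultaneously. Each reduces the graph to a multiple $\kappa K$.

At $\Lambda=1$ the integral over shapes therefore has the form $\sum\kappa(1/\varepsilon+k_\Lambda)+\gamma$. The scale integral gives $1/(3\varepsilon)$, compared with $1/(2\varepsilon)$ for the reduced graph. Hence the entries of Table II are

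$$K_i=\frac{\sum\kappa}{3\varepsilon^2}+\frac{2\gamma-\sum\kappa k_\Lambda}{6\varepsilon}.\tag{B6}$$

**$K_1$.** Two integrations by parts in $t$ replace line 3 by $G_2[1/\varepsilon+\frac32+\ln(2r^2/x)]$, acting on $\partial_{s_3}^2\Pi$. Since $\bar\Pi''=1/(1+s^2)$, we have $\kappa=1$, $\Lambda=x$ and

$$\gamma=\mathbb E\big(\tfrac32+\ln2+L\big)=\tfrac72-\ln2.$$

**$K_2$.** Integrating $\Psi$ over the free line $q'$ replaces the third line by $G[1/\varepsilon+\ln(2r^2/x)]$. Thus $\kappa=3$, $\Lambda=x$ and

$$\gamma=2\mathbb E[\bar\Pi(\ln2+L)]=6-3\ln2+\frac{\pi^2}3.$$

**$K_3$.** Integrate over the position of $A$, and fix the transverse distance between $O$ and $A'$ at $x=1$. Put

$$v_1=p-w=\sinh\theta_1,\qquad v_2=q-w=\sinh\theta_2,$$

with $\theta=|\theta_1-\theta_2|$ and $\bar\theta=(\theta_1+\theta_2)/2$. Then

$$\Psi\,dv_1dv_2=\frac{d\theta_1d\theta_2}{2\cosh^2\bar\theta\,(e^\theta-1)}.$$

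The average of the integrand over $p',q'$ is $\frac12\cosh\theta$.

Remove the regions $r_{12}<\delta x$ and $x<\delta r_{12}$. The remaining integral of $\cosh\theta/(e^\theta-1)$ runs from $\delta/\cosh\bar\theta$ to $-2\ln(\delta\cosh\bar\theta)$. It equals $-2\ln\delta-\frac12$.

Each removed region has $\kappa=1$, with $\Lambda=x$ and $\Lambda=\rho$, respectively. Adding their bubble constants gives $\gamma=2-\ln2$.

**$K_5$.** Since $q$ has zero mean, we may replace $p+P$ by $p+P-2q=v_1+p'-2v_2$. The average over $p',q'$ is then

$$1-\bar\Pi(v_1)-(v_2-v_1)\arctan v_1.$$

We also have

$$\int(v_2-v_1)\Psi\,dv_2=2[\tanh\theta_1\ln(2\cosh\theta_1)-\theta_1].$$

The integral of this function against $\arctan v_1\,dv_1$ is $-\pi^2/3$. Thus $\kappa=-1$, $\Lambda=x$ and

$$\gamma=2\mathbb E[(1-\bar\Pi)(\ln2+L)]+\frac{\pi^2}3=\ln2-2.$$

**$K_4$.** Let $W_5(\alpha,\rho)$ be the density of $(X-w,Y-w)$ for $0<\alpha<\rho$. At $\beta=1$, the required shape integral is $4\int_0^\infty\alpha W_5\,d\alpha$.

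Multiply Eq. (B1) by $J/(k^2+\omega_+^2)$, integrate over $k$, and Fourier transform. This gives

$$(1-\varepsilon)(\partial_\alpha+\partial_\rho)W_5=\tfrac14(\alpha+\rho)W_4+\partial_\alpha U_1+\partial_\rho U_2.\tag{B7}$$

Here $W_4$ is the density of $(s_1-s_2,s_3-s_4)$ in the four-line graph. The function $U_i$ is the three-line density convolved with $G_2(0,t)$ in its $i$th argument.

The Schwinger representation gives

$$W_4=\int\frac{d\sigma}{2\pi i}\,\frac{H(\sigma)H(2-\bar\varepsilon-\sigma)}{\mathcal N^3\,\Gamma(2-\bar\varepsilon)}\,\alpha^{\varepsilon-2\sigma-1}\rho^{2\varepsilon+2\sigma-5},$$

for $1-\bar\varepsilon<\operatorname{Re}\sigma<1$, where

$$H(\sigma)=\frac{4^{\sigma-\bar\varepsilon}}{\sqrt\pi}\Gamma(\sigma)\Gamma(\sigma+\tfrac12-\bar\varepsilon)B(1-\sigma,1-\sigma),\qquad\mathcal N=\frac{4^{1-\bar\varepsilon}}{\sqrt\pi}\Gamma(\tfrac32-\bar\varepsilon).$$

The residue at $\sigma=1$ contributes $(4/\varepsilon+2)\alpha^{\varepsilon-3}\rho^{2\varepsilon-3}$. In the remainder we set $\varepsilon=0$ and use

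$$H(\sigma)H(2-\sigma)=\frac{16\pi^2(2\sigma-1)(2\sigma-3)}{\sin^2\pi\sigma}.$$

With $\eta=\ln(\rho/\alpha)$, the result is

$$W_4=(\alpha\rho)^{-3}\big[4/\varepsilon+2+6\ln(\alpha\rho)+2(\partial_\eta^2-1)(\eta\coth\eta)\big].$$

The convolutions follow from Eq. (B2) by partial fractions:

$$
\begin{aligned}
U_1={}&\frac{1/\varepsilon+5/2}{\alpha\beta\rho^2}+\Big[\Big(\frac2{\alpha\rho^3}+\frac1{\beta\rho^3}+\frac1{2\beta^2\rho^2}\Big)\ln\alpha-\frac{\ln\rho}{2\beta^2\rho^2}+(\alpha\leftrightarrow\beta)\Big],\\
U_2={}&\frac1\varepsilon\Big(\frac1{\beta\alpha^3}-\frac1{2\alpha^2\rho^2}\Big)+\frac2{\beta\alpha^3}-\frac1{2\rho\alpha^3}-\frac3{4\alpha^2\rho^2}-\frac{\ln\rho}{\alpha^2\rho^2}\\
&+\Big(\frac1\beta+\frac1\rho\Big)\frac{\ln\alpha}{\alpha^3}+\Big(\frac2{\beta\alpha^3}-\frac1{\rho\alpha^3}-\frac1{2\alpha^2\rho^2}\Big)\ln\beta.
\end{aligned}
$$

Now integrate $\alpha^2$ times Eq. (B7) at $\beta=1$. Use $\xi=\alpha/\rho$ and $\bar\xi=1-\xi$, with a temporary cutoff $\xi>e^{-j}$.

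The pole terms give $-\int_0^1(1+2\xi)\,d\xi/\varepsilon=-2/\varepsilon$. The finite terms of $U_1$ and $U_2$ give

$$
\begin{aligned}
\int d\xi\Big[&\Big(\xi-2-\frac2\xi+\frac{\xi^2}{\bar\xi^2}\Big)\ln\xi+\Big(\frac1\xi+1+\xi\Big)\ln\bar\xi+\frac1{\bar\xi}-\frac1{2\xi}-\frac{5+\xi}2\Big]\\
&=j^2-\frac j2-\frac{19}4+\frac{\pi^2}6.
\end{aligned}
$$

The finite terms of $W_4$ give

$$\int d\xi\Big(\frac1\xi-\xi\Big)\Big[\frac12+\frac32\ln\xi-3\ln\bar\xi+\frac12(\partial_\eta^2-1)(\eta\coth\eta)\Big]=-j^2+\frac j2-\frac14+\frac{\pi^2}3.$$

The cutoff cancels in the sum. Integrating the left side of Eq. (B7) by parts, with vanishing boundary terms, yields

$$4\int_0^\infty\alpha W_5\,d\alpha=\frac4\varepsilon+14-\pi^2.$$

Thus $\kappa=4$, $\Lambda=\beta$ and $\gamma=4-\pi^2/3$. Together with Eqs. (B5) and (B6), this completes Table II.

## References

[1] D. R. Nelson and V. M. Vinokur, Phys. Rev. Lett. **68**, 2398 (1992).

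[2] T. Hwa, D. R. Nelson, and V. M. Vinokur, Phys. Rev. B **48**, 1167 (1993).

[3] G. Refael, W. Hofstetter, and D. R. Nelson, Phys. Rev. B **74**, 174520 (2006).

[4] D. S. Fisher, Phys. Rev. Lett. **56**, 1964 (1986).

[5] L. Balents, Europhys. Lett. **24**, 489 (1993); cond-mat/9310003.

[6] P. Chauve, P. Le Doussal, and T. Giamarchi, Phys. Rev. B **61**, R11906 (2000); P. Chauve, Ph.D. thesis, as cited in Ref. [8].

[7] L. Radzihovsky, *Smectic vortex glass*, arXiv:2105.05247.

[8] A. A. Fedorenko, Phys. Rev. B **77**, 094203 (2008); arXiv:0712.0801.

[9] K. J. Wiese, C. Husemann, and P. Le Doussal, Nucl. Phys. B **932**, 540 (2018); arXiv:1801.08483, Eqs. (8)–(12).

[10] C. Husemann and K. J. Wiese, Nucl. Phys. B **932**, 589 (2018); arXiv:1707.09802.

[11] K. J. Wiese and A. A. Fedorenko, arXiv:1908.11721; M. Kompaniets and K. J. Wiese, arXiv:1908.07502.

[12] P. Le Doussal, K. J. Wiese, and P. Chauve, Phys. Rev. B **66**, 174201 (2002).

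[13] H. Kleinert and V. Schulte-Frohlinde, *Critical Properties of $\phi^4$-Theories* (World Scientific, 2001).

[14] A. I. Davydychev and Y. Schröder, arXiv:2210.10593.
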